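# The quantum KP hierarchy and its reduction to quantum KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kadomtsev–Petviashvili (KP) equation on a cylinder, quantized with the normal ordering that defines the quantum KdV hierarchy of Buryak and Rossi. Kozlowski, Sklyanin and Torrielli proposed a Bethe ansatz for this field theory and checked its consistency up to total mass 8.

We prove the ansatz for every mass, and we show that it is complete, with an explicit Plancherel formula. As a consequence, the quantum KP Hamiltonian belongs to a hierarchy of commuting local operators with simple joint spectrum.

We also prove completeness on a torus, and we recover the quantum KdV Hamiltonian when one circle of the torus shrinks.

## 1 Introduction

### 1.1 Overview

Buryak and Rossi [BR16] quantized the KdV hierarchy by means of the double ramification cycle, and quantum tau functions were then defined in [BDGR20]. Blot [Blo22] found that the first such function contains both the Witten–Kontsevich numbers and the one-part double Hurwitz numbers. Its other coefficients were interpreted in [BB24, BLS24].

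Classically, one equation lies behind both families of numbers. KdV is the $y$-independent reduction of KP, and Hurwitz numbers provide solutions of KP [Oko00, SZ07]. It is therefore natural to ask whether KP itself stays integrable under the same quantization.

The quantum KP Hamiltonian was written down by Kozlowski, Sklyanin and Torrielli [KST17]. It describes particles of masses $1,2,3,\dots$ which merge and split on a line. They found the two-body scattering matrix, conjectured that the Bethe ansatz is consistent for every total mass $M$, and verified this for $M\le 8$. Recently Paletta and Torrielli [PT26] studied a third conserved charge and the two-body problem in finite volume. To our knowledge, consistency for all $M$, completeness, and the existence of the full hierarchy have remained open.

We settle these three questions for all real values of the couplings. The main result, Theorem 2, is an explicit unitary equivalence between quantum KP and free bosons, with one species for each mass.

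The proof has an algebraic part and an analytic part.

- The first is a quantum version of Krichever's correspondence between KP and the Calogero–Moser system [Kri78]. It uses the shuffle algebra of the affine Yangian and its action on Jack polynomials, which are known [FT11, SV13, Neg16]. Relations like those of Proposition 2.1 occur in that theory [SV13, GRZ23], and we include a direct proof.
- The second follows the nested contour method for the attractive Bose gas and related models [HO97, TW08, BCPS15]. Here the scattering matrix has two additional poles, and particle number is not conserved. The additional poles cancel, and the states made of particles of mass one turn out to be cyclic.

We do not obtain an intersection-theoretic formula for the higher KP Hamiltonians. Our reduction to quantum KdV concerns only the first Hamiltonian.

### 1.2 The quantum KP equation

#### 1.2.1 The Hamiltonian

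Let $x\in S^1$ and $y\in\mathbb R$. Consider the field
$$u(x,y)=\sum_{a\ne0}p_a(y)e^{iax},\qquad [p_a(y),p_b(y')]=i\hbar\,a\,\delta_{a+b,0}\,\delta(y-y').$$
Without the variable $y$, these are the relations of [BR16]. We set $i\hbar=1$ and $p_a^*=p_{-a}$. Normal ordering places the $p_{<0}$ on the left.

Fix real numbers $\beta\neq0$ and $\gamma$. The KP equation $u_t=\partial_x(\beta u^2-\gamma u_{xx})+\partial_x^{-1}u_{yy}$ has Hamiltonian density $\frac12(\partial_x^{-1}u_y)^2+\frac\beta3u^3+\frac\gamma2u_x^2$. After averaging over $x$ and normal ordering, it becomes
$$H=\int\Big[\sum_{a>0}\big(a^{-2}p_{-a}'p_a'+\gamma a^2p_{-a}p_a\big)+\beta\sum_{a,b>0}\big(p_{-a-b}p_ap_b+p_{-a}p_{-b}p_{a+b}\big)\Big]dy. \tag{1.1}$$
We say that $p_{-m}(y)$ creates a particle of mass $m$. The total mass $M$ is conserved, and we fix it from now on.

#### 1.2.2 The space of states

Let $W_N=\{y_1<\dots<y_N\}$. A state is a vector
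$$\sum_{\mathbf m}\int_{W_N}\psi_{\mathbf m}(y)\,p_{-m_1}(y_1)\cdots p_{-m_N}(y_N)|0\rangle\,dy,$$
where $\mathbf m=(m_1,\dots,m_N)$ runs over the compositions of $M$. With $[\mathbf m]=m_1\cdots m_N$, the states form a Hilbert space $\mathcal H$ for the product
$$\langle\phi,\psi\rangle=\sum_{\mathbf m}[\mathbf m]\int_{W_N}\overline{\phi_{\mathbf m}}\,\psi_{\mathbf m}\,dy.$$
We call $\psi_{\mathbf 1}=\psi_{1,\dots,1}$ the *top component*.

Repeating each $y_j$ exactly $m_j$ times identifies the pairs $(\mathbf m,y)$ with the points of $X=\overline{W}_M$. States are thus functions on $X$. The Euclidean metric of $X$ restricts to $\sum m_j\,dy_j^2$ on the stratum $\mathbf m$.

Let $\mathcal V$ be the space of states with components in the Sobolev spaces $H^1(W_N)$ such that
$$\psi_{\dots a,b\dots}=\psi_{\dots b,a\dots}\quad\text{on the wall }y_j=y_{j+1}. \tag{1.2}$$
Here $a,b$ occupy the positions $j,j+1$. Define
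$$(B\psi)_{\mathbf m}(y)=\sum_j\sum_{a+b=m_j}ab\;\psi_{\dots a,b\dots}(\dots,y_j,y_j,\dots).$$
Then (1.1) is the following form on $\mathcal V$:
$$q(\phi,\psi)=\sum_{\mathbf m}[\mathbf m]\int_{W_N}\sum_j\Big(\frac{\partial_j\overline{\phi_{\mathbf m}}\,\partial_j\psi_{\mathbf m}}{m_j}+\gamma m_j^3\,\overline{\phi_{\mathbf m}}\psi_{\mathbf m}\Big)+\beta\langle\phi,B\psi\rangle+\beta\langle B\phi,\psi\rangle .$$
By the trace inequality, the terms containing $B$ are bounded by the kinetic term with arbitrarily small relative bound. Hence $q$ is closed and bounded below.

**Definition 1.1.** The *quantum KP Hamiltonian* $H$ is the self-adjoint operator associated with $q$.

#### 1.2.3 The wall conditions

**Definition 1.2.** A family $\psi=(\psi_{\mathbf m})$ of smooth functions on the closed chambers is *regular* if, on every wall $y_j=y_{j+1}$, it satisfies (1.2) and
$$\Big(\frac{\partial_{j+1}}b-\frac{\partial_j}a\Big)\psi_{\dots a,b\dots}+\Big(\frac{\partial_{j+1}}a-\frac{\partial_j}b\Big)\psi_{\dots b,a\dots}=2\beta(a+b)\,\psi_{\dots a+b\dots}. \tag{1.3}$$
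For regular $\psi$ we put
$$(\mathsf H\psi)_{\mathbf m}=\sum_j\big(-m_j^{-1}\partial_j^2+\gamma m_j^3\big)\psi_{\mathbf m}+\beta(B\psi)_{\mathbf m}.$$

**Lemma 1.3.** Let $\psi$ be regular.

1. For compactly supported $\phi\in\mathcal V$ we have $q(\phi,\psi)=\langle\phi,\mathsf H\psi\rangle$.
2. If $\psi_{\mathbf 1}$ vanishes in an open subset of $X$, then all components of $\psi$ vanish there.

*Proof.* Integrate by parts in each chamber. The wall $y_j=y_{j+1}$ of the chamber $\mathbf m=(\dots a,b\dots)$, together with the matching term of $\beta\langle B\phi,\psi\rangle$, contributes
$$[\mathbf m]\int\overline{\phi_{\dots a,b\dots}}\Big(\Big(\frac{\partial_j}a-\frac{\partial_{j+1}}b\Big)\psi_{\dots a,b\dots}+\beta(a+b)\psi_{\dots a+b\dots}\Big).$$
By (1.2) for $\phi$ and (1.3) for $\psi$, the contributions of $(a,b)$ and $(b,a)$ add up to zero. This proves (1). Statement (2) follows from (1.3) by descending induction on the number of parts. ∎

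### 1.3 Bethe functions

#### 1.3.1 The shuffle product

Put
$$P(v)=v^3+12\gamma v-4\beta^2,\qquad\zeta(v)=P(v)/v .$$
For an entire function $g$ on $\mathbb C^M$, define
$$\operatorname{Sh}(g)(z)=\sum_{\sigma\in S_M}g(z_{\sigma(1)},\dots,z_{\sigma(M)})\prod_{i<j}\zeta(z_{\sigma(j)}-z_{\sigma(i)}).$$
This symmetric function is entire, because its product with the Vandermonde determinant is entire and antisymmetric. The *shuffle product* of symmetric functions is
$$(F*G)(z)=\sum_{I\sqcup J}F(z_I)\,G(z_J)\prod_{i\in I,\,j\in J}\zeta(z_j-z_i).$$
It is associative, and $\operatorname{Sh}(g)*\operatorname{Sh}(g')=\operatorname{Sh}(g\otimes g')$. The operators $D$ and $D_2$ of multiplication by $\sum z_i$ and $\sum z_i^2$ are derivations of this product.

**Definition 1.4.** Define symmetric polynomials in $m$ variables by
$$\pi_m=\frac1{(m-1)!}\operatorname{Sh}\Big(\sum_{k=1}^m(-1)^{m-k}\binom{m-1}{k-1}\prod_{i\ne k}z_i\Big),\qquad f_m=(-2\beta)^{1-m}\pi_m .$$
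The *Bethe function* $\Psi(z)$, for $z\in\mathbb C^M$, has components
$$\Psi_{\mathbf m}(y;z)=\big(e^{y_1D}f_{m_1}\big)*\dots*\big(e^{y_ND}f_{m_N}\big)(z).$$

For instance $f_1=1$ and $f_2=-4\beta$. The top component is $\Psi_{\mathbf 1}=\operatorname{Sh}(e^{y\cdot z})$, which is the coordinate Bethe ansatz with scattering matrix $-P(-v)/P(v)$.

#### 1.3.2 Strings

Since $P(0)<0$, the polynomial $P$ has a root $t>0$, and
$$P(v)=(v-t)\,\xi(v),\qquad\xi(v)=v^2+tv+4\beta^2/t .$$
We will use two properties of $\xi$:
$$\xi(-t-v)=\xi(v),\qquad\text{both roots of }\xi\text{ have real part in }(-t,0). \tag{1.4}$$
In particular, $t$ is the only positive root of $P$.

**Definition 1.5.** The *string* of length $a$ and base $w$ is the set $\{w,w+t,\dots,w+(a-1)t\}$. Its last element is its *top*. A *configuration* is an unordered collection of strings of total length $M$, whose elements we denote by $z_1,\dots,z_M$. Its *density* is
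$$\rho={\prod_{i\neq j}}'\ \zeta(z_i-z_j)^{-1}.$$
The prime means that, for consecutive elements of one string, the vanishing factor $\zeta(t)$ is replaced by $\zeta'(t)$.

A string is *centred* if $w=ik-(a-1)t/2$ with $k\in\mathbb R$. Let $\Sigma$ be the space of configurations of centred strings, with the measure
$$d\nu=\rho\prod_{\text{strings}}\frac{dk}{2\pi}.$$
We show in Lemma 3.2 that $\rho>0$ almost ever∕where on $\Sigma$. On $\Sigma$ the list $\bar z$ is a permutation of $-z$, so $\overline{\Psi(z)}=\Psi(-z)$.

### 1.4 Statement of the results

#### 1.4.1 The cylinder

Put $E(z)=\gamma M-\sum_iz_i^2$.

**Theorem 1.** For every $M$ and every $z\in\mathbb C^M$, the Bethe function is regular and $\mathsf H\Psi(z)=E(z)\Psi(z)$.

This is the consistency conjectured in [KST17]. By Lemma 1.3(2), no other choice of the lower components is possible.

The *Bethe transform* of a compactly supported state $\psi$ is
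$$\widehat\psi(z)=\sum_{\mathbf m}[\mathbf m]\int_{W_N}\Psi_{\mathbf m}(y;-z)\,\psi_{\mathbf m}(y)\,dy .$$

**Theorem 2.** The Bethe transform extends to a unitary operator $U:\mathcal H\to L^2(\Sigma,\nu)$, and $UHU^{-1}$ is multiplication by $E$.

A centred string of length $a$ has momentum $K=ak$, and its contribution to $E$ is
$$\frac{K^2}{a}+\gamma a-\frac{t^2(a^3-a)}{12}.$$
So for either sign of $\gamma$, quantum KP is unitarily equivalent to free bosons with these dispersion laws. Its spectrum in mass $M\geq1$ is purely absolutely continuous and equals $[\gamma M-t^2(M^3-M)/12,\infty)$.

**Example 1.6.** For $M=2$, the string with $k=0$ has components $\Psi_{1,1}=2\xi(0)e^{-t(y_2-y_1)/2}$ and $\Psi_2=-4\beta$. Its squared norm per unit length is
$$\frac{4\xi(0)^2}t+32\beta^2=\frac{4\xi(0)\xi(t)}t=\frac2\rho .$$
This agrees with Theorem 2, the factor $2$ coming from $K=2k$.

The functions $\sum_j(-iz_j)^n$ are real on $\Sigma$. The *quantum KP hierarchy* is the family of self-adjoint operators
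$$H_n=U^{-1}\Big(\sum_j(-iz_j)^n\Big)U,\qquad n\geq0.$$
Thus $H_0=M$, the operator $H_1$ generates translations in $y$, and $H_2=H-\gamma M$. Let $\mathcal H^\infty$ be the intersection of the domains of all powers of $H$.

**Theorem 3.** The operators $H_n$ commute strongly and have simple joint spectrum. They are local in the following sense. Every $\psi\in\mathcal H^\infty$ is regular, and $H_n\psi$ is the element of $\mathcal H^\infty$ with top component $\sum_j(-i\partial_j)^n\psi_{\mathbf 1}$. In particular, $\operatorname{supp}H_n\psi\subset\operatorname{supp}\psi$.

#### 1.4.2 The torus and quantum KdV

For $y\in\mathbb R/L\mathbb Z$, the same form defines an operator $H^L$ with compact resolvent. Its states satisfy
$$\psi_{m_1,\dots,m_N}(y_1,\dots,y_N)=\psi_{m_2,\dots,m_N,m_1}(y_2,\dots,y_N,y_1+L). \tag{1.5}$$
The *Bethe equations* are
$$e^{Lz_i}\prod_{j\ne i}P(z_i-z_j)=(-1)^{M-1}\prod_{j\ne i}P(z_j-z_i),\qquad1\le i\le M. \tag{1.6}$$
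We call $z$ *nonsingular* if $z_i\ne z_j$ and $P(z_i-z_j)\neq0$ for all $i\neq j$.

**Theorem 4.** The operator $H^L$ has an orthonormal basis of regular eigenfunctions $\psi$ with the following property. For each of them there is a solution $z$ of (1.6) such that the eigenvalue is $E(z)$ and
$$Q(\partial_1,\dots,\partial_M)\,\psi_{\mathbf 1}=Q(z)\,\psi_{\mathbf 1}\quad\text{for every symmetric polynomial }Q .$$
If $z$ is nonsingular, then $\psi$ is a multiple of $\Psi(z)$. Conversely, every nonsingular solution of (1.6) gives an eigenfunction $\Psi(z)$.

The first quantum KdV Hamiltonian of [BR16], at $i\hbar=1$, $p_0=0$ and without its additive constant, is
$$\overline H_1=\int\,:\frac{u^3}6+\frac{\epsilon^2}{24}uu_{xx}:\,\frac{dx}{2\pi}.$$
It acts on the span $\mathcal F$ of the monomials $p_{-m_1}\cdots p_{-m_N}$ of total mass $M$.

**Theorem 5.** Let $\epsilon^2$ be real, $\gamma=-\epsilon^2/12$ and $\beta=\sqrt L/2$. Rescale the $y$-circle to length one, and identify $\mathcal F$ with the $y$-independent states. For large $c$, as $L\to0$,
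$$(H^L+c)^{-1}\longrightarrow(\overline H_1+c)^{-1}\oplus0\quad\text{in operator norm}.$$

### 1.5 Plan of the paper

Section 2 proves Theorem 1. Section 3 studies shuffle products on strings and states a contour formula. Section 4 uses this formula to prove Theorems 2 and 3, and Section 5 proves the formula. Section 6 treats the torus.

## 2 The Bethe ansatz

### 2.1 Three identities

In this section, commutators of symmetric functions refer to the shuffle product.

**Proposition 2.1.** For $a,b,m\ge1$ we have
$$[\pi_a,\pi_b]=0,\qquad[D\pi_a,\pi_b]=ab\,\pi_{a+b}, \tag{2.1}$$
$$\Big(D_2-\frac{D^2}m+\gamma(m^3-m)\Big)\pi_m=2\beta^2\sum_{a+b=m}ab\;\pi_a*\pi_b . \tag{2.2}$$

*Proof.* We transfer the identities to the Sutherland model, where they are elementary.

**Step 1.** Let $\mathcal A$ be the free algebra on $e_0,e_1,\dots$, with derivations $De_k=e_{k+1}$ and $D_2e_k=e_{k+2}$. The map $e_k\mapsto z_1^k$ is a homomorphism to the shuffle algebra, compatible with $D$ and $D_2$. It sends $\operatorname{ad}(e_1)^{m-1}e_0/(m-1)!$ to $\pi_m$. Each identity therefore says that a certain combination of words, all of the same length $n$, is sent to zero.

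The identities are polynomial in $\gamma$ and $\beta^2$. They are homogeneous if $z_i,\gamma,\beta^2$ have degrees $1,2,3$. So it suffices to prove them for
$$12\gamma=-1-g,\qquad4\beta^2=-g,\qquad g=\theta(\theta-1),\quad\theta>0 .$$
For these values $P(v)=(v-1)(v+\theta)(v+1-\theta)$.

**Step 2.** Take variables $X_1,\dots,X_n$, and put $\vartheta_r=X_r\partial/\partial X_r$ and $V_{rs}=X_rX_s/(X_r-X_s)^2$. The first Sutherland operators are
$$L_1=\sum_r\vartheta_r,\qquad L_2=\sum_r\vartheta_r^2-2g\sum_{r<s}V_{rs},\qquad L_3=\sum_r\vartheta_r^3-3g\sum_{r<s}V_{rs}(\vartheta_r+\vartheta_s).$$
Let $\Phi_\lambda$ be the monic Jack polynomial with parameter $1/\theta$, multiplied by $\prod_{r<s}V_{rs}^{-\theta/2}$. Put $\ell_r=\lambda_r+\theta(n+1-2r)/2$.

We use two classical facts, from [OP83] and [Mac95, Chapter VI]. First, $L_k\Phi_\lambda=(\sum_r\ell_r^k)\Phi_\lambda$. Second, the Pieri rule reads
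$$\Big(\sum_rX_r\Big)\Phi_\lambda=\sum_s\prod_{r<s}c(\ell_r-\ell_s)\;\Phi_{\lambda+\square_s},\qquad c(v)=\frac{(v-\theta)(v+\theta-1)}{v(v-1)},$$
where $\lambda+\square_s$ runs over the partitions obtained by adding a box in row $s$.

Define derivations on operators by
$$D=\tfrac12\operatorname{ad}L_2,\qquad D_2=\tfrac13\operatorname{ad}L_3-\tfrac1{12}\operatorname{ad}L_1 .$$
They multiply the $s$-th term of the Pieri rule by $z_s$ and by $z_s^2$, where $z_s=\ell_s+\frac12$. Hence $e_k\mapsto D^k(\sum X_r)$ is a representation of $\mathcal A$ compatible with both derivations.

Let $\lambda$ have distinct parts, and consider the matrix element of a word of length $n$ from $\Phi_\lambda$ to $\Phi_{\lambda+(1^n)}$. It is a sum over the orders in which the $n$ rows receive their box. For $r<s$ and $v=z_r-z_s$, the pair of rows $r,s$ contributes
$$c(v)=\frac{\zeta(-v)}{v^2-1}\ \text{ if }s\text{ comes first},\qquad c(v+1)=\frac{\zeta(v)}{v^2-1}\ \text{ if }r\text{ comes first}.$$
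The rightmost letter acts first. So the matrix element equals the image of the word in the shuffle algebra, divided by $\prod_{r<s}((z_r-z_s)^2-1)$. The points $z$ obtained in this way are Zariski dense. It is thus enough to prove the identities in this representation.

**Step 3.** We have
$$D\Big(\sum_rX_r^m\Big)=m\sum_rX_r^m\Big(\vartheta_r+\frac m2\Big).$$
By induction $\pi_m$ is represented by $\sum_r X_r^m$, and (2.1) follows. Two more commutators give
$$D^2\pi_m=m^2\sum_rX_r^m\Big(\vartheta_r+\frac m2\Big)^2+gm\sum_{r<s}(X_r^m-X_s^m)\,\vartheta_r(V_{rs}),$$
$$D_2\pi_m=m\sum_rX_r^m\Big(\vartheta_r+\frac m2\Big)^2+\frac{m^3-m}{12}\pi_m-gm\sum_{r<s}(X_r^m+X_s^m)V_{rs}.$$
Applying $\vartheta_r\vartheta_s$ to $(X_r^{m+1}-X_s^{m+1})/(X_r-X_s)$, we find
$$m(X_r^m+X_s^m)V_{rs}+(X_r^m-X_s^m)\vartheta_r(V_{rs})=\sum_{a+b=m}ab\,X_r^aX_s^b .$$
Since $\sum_{a+b=m}ab=(m^3-m)/6$, we obtain
$$\Big(D_2-\frac{D^2}m\Big)\pi_m=\frac{(1+g)(m^3-m)}{12}\pi_m-\frac g2\sum_{a+b=m}ab\,\pi_a\pi_b .$$
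This is (2.2). ∎

### 2.2 Proof of Theorem 1

In terms of the $f_m$, Proposition 2.1 reads
$$[f_a,f_b]=0,\qquad[f_a,Df_b]=2\beta ab\,f_{a+b},$$
$$\Big(-\frac{D^2}m+\gamma m^3\Big)f_m+\beta\sum_{a+b=m}ab\,f_a*f_b=(\gamma m-D_2)f_m .$$
The derivative $\partial_j$ acts on $\Psi_{\mathbf m}$ by applying $D$ to the $j$-th factor, and $e^{yD}$ is an automorphism of the shuffle product. So the first identity gives (1.2).

On the left of (1.3), the two colliding factors are replaced by $e^{y_jD}$ applied to
$$\frac1b[f_a,Df_b]+\frac1a[f_b,Df_a]=2\beta(a+b)f_{a+b}.$$
This gives (1.3).

By the third identity, $\mathsf H$ acts by applying $\gamma m_j-D_2$ to the $j$-th factor and summing over $j$. Since $D_2$ is a derivation, the result is $E(z)\Psi(z)$. ∎

## 3 Shuffle products on strings

Let $\mathcal E$ be the space of entire functions on $\mathbb C^M$ that are polynomially bounded on every strip $|\operatorname{Re}z_i|\le R$. Let $\mathcal E^0$ be the subspace of functions that decrease rapidly on every strip. By Cauchy's estimates, exact division by an affine-linear form preserves these growth conditions. The bounds for the quotient are controlled by bounds on a wider strip.

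Put $\mathcal S=\operatorname{Sh}(\mathcal E)$ and $\mathcal S^0=\operatorname{Sh}(\mathcal E^0)$. Both spaces are stable under multiplication by symmetric elements of $\mathcal E$. They are also stable under $z\mapsto-z$, as one sees by reversing the order of the variables.

Every $y$-derivative of $\Psi_{\mathbf m}(y;\cdot)$ belongs to $\mathcal S$, with bounds of the form $Ce^{C|y|}(1+|z|)^C$ on each strip.

**Lemma 3.1.** Let $F\in\mathcal S$. Specialize a set $A$ of variables to a string of length $a$ and base $w$. Then $F$ becomes divisible by
$$\prod_{j\notin A}\ \prod_{h=1}^{a-1}\xi(z_j-w-ht).$$

*Proof.* Since $\zeta(t)=0$, a term of $\operatorname{Sh}(g)$ survives only if it lists the elements of $A$ in decreasing order, starting from the top.

Fix such a term and an index $j\notin A$. An element $w+ht$ placed before $z_j$ provides the factor $\xi(z_j-w-ht)$. An element $w+ht$ placed after $z_j$ provides
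$$\xi(w+ht-z_j)=\xi(z_j-w-(h+1)t).$$
Wherever $z_j$ is placed, all the values $h=1,\dots,a-1$ of the statement occur. Finally, the denominators $z_i-z_j$ are coprime to these factors, by (1.4). ∎

Fix the lengths of the strings of a configuration. For $0\le\tau\le1$, let $\Gamma_\tau$ be the contour on which the base of each string $A$ satisfies
$$\operatorname{Re}w_A=-\tau(|A|-1)t/2 .$$
The union of the contours $\Gamma_1$, over all choices of lengths, parametrizes $\Sigma$.

**Lemma 3.2.**

1. The density $\rho$ is positive almost everywhere on $\Gamma_1$.
2. On $\Gamma_0$ it is bounded, and it vanishes where $w_A=w_B$ for two strings of equal length.
3. For $F,G\in\mathcal S$, the product $FG\rho$ is holomorphic and polynomially bounded near all the contours $\Gamma_\tau$. If $F\in\mathcal S^0$, it decreases rapidly, and its integral over $\Gamma_\tau$ does not depend on $\tau$.

*Proof.* By (1.4), $\xi(ht)>0$ for every integer $h$. Hence $\zeta'(t)>0$, and $\zeta(ht)>0$ for integers $h\neq0,1$. So the factors of $\rho$ coming from a single string are positive constants. On $\Gamma_1$, the factor coming from two strings $A,B$ is $|\prod_{i\in A,j\in B}\zeta(z_i-z_j)|^{-2}$. This proves (1).

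Suppose $a=|A|\ge|B|$, and put $x_j=z_j-w_A$ for $j\in B$. Telescoping and using (1.4), we write the factor coming from $A,B$ as
$$\frac1{R_{AB}^2}\prod_{j\in B}\frac{x_j\,(x_j-(a-1)t)}{(x_j+t)(x_j-at)\,\xi(x_j)\,\xi(x_j-at)},\qquad R_{AB}=\prod_{j\in B}\prod_{h=1}^{a-1}\xi(x_j-ht).$$
On every $\Gamma_\tau$ we have $0\le\operatorname{Re}x_j\le(a-1)t$. So the denominators inside the product stay away from zero. On $\Gamma_0$ we have $\operatorname{Re}x_j\in t\mathbb Z$, so $R_{AB}$ stays away from zero as well. This proves (2).

By Lemma 3.1, both $F$ and $G$ are divisible by $R_{AB}$. For different pairs of strings, these are polynomials in different linear forms $w_A-w_B$, so they are coprime. The poles of $\prod R_{AB}^{-2}$ therefore cancel in $FG\rho$. Statement (3) now follows from Cauchy's theorem. ∎

The following formula is proved in Section 5.

**Proposition 3.3 (The contour formula).** For $F\in\mathcal S^0$ and $g\in\mathcal E$,
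$$\int_{\operatorname{Re}z_i=2(M-i)t}\frac{F(z)\,g(z)}{\prod_{i<j}\zeta(z_i-z_j)}\,\frac{dz}{(2\pi i)^M}=\int_\Sigma F\operatorname{Sh}(g)\,d\nu .$$

## 4 Proof of the main theorem

### 4.1 A weighted estimate

Choose $c$ such that $H+c\ge0$. Let $\omega$ be a real Lipschitz function on $X$ with constant $\Lambda$. Multiplication by $e^{-\omega}$ respects (1.2) and commutes with $B$. Expanding the kinetic term, we get
$$\operatorname{Re}q(e^{-2\omega}\psi,\psi)=q(e^{-\omega}\psi,e^{-\omega}\psi)-\big\||\nabla\omega|\,e^{-\omega}\psi\big\|^2\ \ge\ -(c+\Lambda^2)\,\|e^{-\omega}\psi\|^2 \tag{4.1}$$
whenever $e^{-\omega}\psi\in\mathcal V$. Here the gradient is taken along the strata of $X$.

### 4.2 Proof of Theorem 2

Let $\mathcal D$ be the space of states whose top component lies in $C_c^\infty(W_M)$ and whose other components vanish. These states are regular, and their Bethe transforms belong to $\mathcal S^0$.

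**Plan of the proof.** In Step 1 we invert the Bethe transform on $\mathcal D$. In Step 2 we compute $e^{-sH}$ on $\mathcal D$. In Step 3 we show that $\mathcal D$ is cyclic, which yields an isometry $U$. In Step 4 we show that $U$ is onto and agrees with the Bethe transform.

**Step 1.** We claim that, for $\psi\in\mathcal D$ and $y\in W_M$,
$$\psi_{\mathbf 1}(y)=\int_{\operatorname{Re}z_i=2(M-i)t}\frac{e^{y\cdot z}\,\widehat\psi(z)}{\prod_{i<j}\zeta(z_i-z_j)}\,\frac{dz}{(2\pi i)^M}. \tag{4.2}$$
The integrand is the sum over $\sigma\in S_M$ of
$$\prod_{i<j,\ \sigma(i)>\sigma(j)}\frac{\zeta(z_j-z_i)}{\zeta(z_i-z_j)}\ \int_{W_M}\exp\Big(\sum_iz_i\big(y_i-y'_{\sigma(i)}\big)\Big)\psi_{\mathbf 1}(y')\,dy'.$$
Each ratio is holomorphic and bounded for $\operatorname{Re}(z_i-z_j)\ge2t$. The term $\sigma=\mathrm{id}$ gives $\psi_{\mathbf 1}(y)$ by Fourier inversion.

Let $\sigma\ne\mathrm{id}$. Take the smallest $j$ with $\sigma(j)\ne j$, and put $l=\sigma^{-1}(j)$. Then $\sigma(j)>j$ and $l>j$.

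- The index $j$ is never the larger member of an inversion. So we may send $\operatorname{Re}z_j$ to $+\infty$. The term vanishes if $\psi_{\mathbf 1}$ is supported in $\{y'_{\sigma(j)}>y_j\}$.
- The index $l$ is never the smaller member of an inversion. So we may send $\operatorname{Re}z_l$ to $-\infty$. The term vanishes if $\psi_{\mathbf 1}$ is supported in $\{y'_j<y_l\}$.

These two open sets cover $W_M$, since a point outside both would satisfy $y'_{\sigma(j)}\le y_j<y_l\le y'_j$. A partition of unity proves (4.2).

Now apply the contour formula with $F=\widehat\psi$ and $g=e^{y\cdot z}$. We obtain
$$\psi_{\mathbf 1}(y)=\int_\Sigma\widehat\psi(z)\,\Psi_{\mathbf 1}(y;z)\,d\nu . \tag{4.3}$$

**Step 2.** For $\psi\in\mathcal D$ and $s\ge0$, put
$$\psi(s)=\int_\Sigma e^{-sE(z)}\,\widehat\psi(z)\,\Psi(z)\,d\nu .$$
By Lemma 3.2(3) we may differentiate under the integral. Each derivative is $O(e^{C|y|})$, locally uniformly in $s$. By Theorem 1, $\psi(s)$ is regular and $\partial_s\psi(s)=-\mathsf H\psi(s)$. By (4.3) and Lemma 1.3(2), $\psi(0)=\psi$.

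Let $\chi(s)=\psi(s)-e^{-sH}\psi$. Take $\omega=\Lambda\sqrt{1+|y|^2}$ on $X$, with $\Lambda$ so large that $e^{-\omega}\psi(s)$ and its derivatives up to order two are square integrable. Lemma 1.3(1) extends to the test function $e^{-2\omega}\chi$ by a cutoff. Together with (4.1), it gives
$$\frac12\frac d{ds}\|e^{-\omega}\chi\|^2=-\operatorname{Re}q(e^{-2\omega}\chi,\chi)\le(c+\Lambda^2)\,\|e^{-\omega}\chi\|^2 .$$
Since $\chi(0)=0$, we conclude that $\psi(s)=e^{-sH}\psi$. Pairing with a compactly supported state $\phi$ yields
$$\langle\phi,e^{-sH}\psi\rangle=\int_\Sigma\overline{\widehat\phi}\;e^{-sE}\,\widehat\psi\,d\nu . \tag{4.4}$$

**Step 3.** Let $\mathcal K$ be the orthogonal complement of all the vectors $e^{-sH}\psi$, for $s\ge0$ and $\psi\in\mathcal D$. This subspace reduces $H$, and its elements have zero top component. We show that $\mathcal K=0$.

Suppose that, for some $N<M$, all components with more than $N$ parts vanish on $\mathcal K$. Let $\mathbf m$ have $N$ parts. One of them can be written $m_j=a+b$ with $a,b\geq1$.

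Given $\eta\in C_c^\infty(W_N)$, choose a smooth $\chi\in\mathcal V$ whose only nonzero components are $(\dots a,b\dots)$ and $(\dots b,a\dots)$. We require them to have trace $\eta$ on $y_j=y_{j+1}$ and to vanish near the other walls. Then $(B\chi)_{\mathbf m}$ is a positive multiple of $\eta$, and the other components of $B\chi$ vanish.

Let $\phi\in\mathcal K$ lie in the domain of $H$. Both $\phi$ and $H\phi$ belong to $\mathcal K$, so
$$0=\langle\chi,H\phi\rangle=q(\chi,\phi)=\beta\langle B\chi,\phi\rangle .$$
Hence $\phi_{\mathbf m}=0$. Such vectors $\phi$ are dense in $\mathcal K$, so descending induction on $N$ gives $\mathcal K=0$.

By (4.4), the assignment $e^{-sH}\psi\mapsto e^{-sE}\widehat\psi$ preserves scalar products. It therefore extends to an isometry $U:\mathcal H\to L^2(\Sigma,\nu)$ such that $Ue^{-sH}=e^{-sE}U$.

**Step 4.** Let $\varphi$ be a measurable function on $\Sigma$. Suppose that, for all $s>0$ and $\psi\in\mathcal D$, the function $\overline\varphi\,e^{-sE}\widehat\psi$ is integrable and has integral zero. We claim that $\varphi=0$ almost everywhere.

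For a symmetric polynomial $Q$, the function $Q\widehat\psi$ is the transform of $Q(\partial)\psi\in\mathcal D$. So the finite measure $\mu=\overline\varphi\,e^{-E}\widehat\psi\,d\nu$ annihilates all symmetric polynomials.

This measure has Gaussian tails. By Taylor expansion and dominated convergence, it also annihilates the unital algebra generated by the functions $\sum_ie^{rz_i}$, for $r\in\mathbb R$. These functions are bounded and continuous on $\Sigma$, and they determine the multiset $z$. When the parameters $k$ of the strings are distinct, which holds almost everywhere, the multiset determines the configuration. The functional monotone class theorem gives $\mu=0$.

For almost every configuration, $\Psi_{\mathbf 1}(\,\cdot\,;z)$ is not zero. Indeed, its exponentials are distinct, and listing the strings one after another, each from its top, gives a nonzero coefficient. Hence a countable family of transforms $\widehat\psi$ has no common zero outside a null set. The claim follows.

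Applied to a function orthogonal to the image of $U$, the claim shows that $U$ is onto. Applied to $U\phi-\widehat\phi$, it shows by (4.4) that $U\phi=\widehat\phi$ for every compactly supported $\phi$. ∎

### 4.3 Proof of Theorem 3

The $H_n$ are conjugate to multiplication operators, so they commute strongly. The power sums separate configurations outside a null set, so the joint spectrum is simple.

Let $\psi\in\mathcal H^\infty$. Then $U\psi$ stays in $L^2(\nu)$ after multiplication by any polynomial in the parameters $k$. In particular, each $H_n$ preserves $\mathcal H^\infty$.

By Lemma 3.2(3), $|\partial_y^\alpha\Psi_{\mathbf m}|^2\rho$ is polynomially bounded on $\Sigma$, locally uniformly in $y$. By the Cauchy–Schwarz inequality, the integral
$$\int_\Sigma(U\psi)(z)\,\Psi(z)\,d\nu \tag{4.5}$$
converges with all its derivatives. Pairing with compactly supported states and using Theorem 2, we see that it equals $\psi$. So $\psi$ is regular.

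Differentiating (4.5) gives the top component of $H_n\psi$. The statement on supports follows from Lemma 1.3(2). ∎

## 5 Proof of the contour formula

We move the variables to the imaginary axis one at a time, starting from the last.

For $0\le n\le M$, let $G_n$ be obtained from $g$ by applying $\operatorname{Sh}$ to the last $n$ variables. Define
$$I_n=\int\prod_{i\le M-n}\frac{dz_i}{2\pi i}\int\prod_A\frac{dw_A}{2\pi i}\ \frac{F\,G_n\,\rho}{\prod_{i\le M-n,\ i<j}\zeta(z_i-z_j)} .$$
The outer variables stay on the lines $\operatorname{Re}z_i=2(M-i)t$. In the inner integral, the last $n$ variables range over all unordered configurations of strings of total length $n$ with imaginary bases, and $\rho$ is their density.

The integral $I_0$ is the left side of the formula. By Lemma 3.2(3), $I_M$ is the right side. It remains to prove that $I_n=I_{n+1}$.

**Step 1: the poles.** Put $v=z_{M-n}$. Fix the other outer variables and a configuration with distinct bases, and move $v$ to the imaginary axis. The factors linking $v$ to the other outer variables have no poles on the way.

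The factors linking $v$ to a string $A$ of length $a$ multiply to
$$\prod_{j\in A}\frac1{\zeta(v-z_j)}=\frac{v-w_A}{(v-w_A-at)\,\xi(v-w_A)}\ \prod_{h=1}^{a-1}\frac1{\xi(v-w_A-ht)} . \tag{5.1}$$
By Lemma 3.1, the last product is cancelled by $F$, simultaneously for all strings. By (1.4), $\xi(v-w_A)\ne0$ for $\operatorname{Re}v\ge0$. So the only poles we cross are the simple poles $v=w_A+at$.

Thus $v$ either becomes a new string of length one, or becomes the new top of an existing string. In the second case, (5.1) shows that the residue has at most simple poles at $w_A=w_B$, for strings $B$ with $|B|=|A|$. These are cancelled by the zeros of $\rho$ from Lemma 3.2(2). So each term is integrable on its own.

**Step 2: the sum of the terms.** The terms are indexed by configurations of total length $n+1$ with one marked string, whose top is $v$. This indexing preserves Lebesgue measure on the bases.

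Let $\rho^+$ be the density of the new configuration. By Definition 1.5, the product of $\rho$ with $\prod_j\zeta(v-z_j)^{-1}$, or with its residue, equals
$$\rho^+\prod_j\zeta(z_j-v).$$
Here $j$ runs over the $n$ old inner variables. The function $F$ and the factors involving the remaining outer variables are symmetric in all $n+1$ inner variables.

On the other hand, expanding $\operatorname{Sh}$ according to its first variable gives
$$G_{n+1}=\sum_vG_n\big(v;\text{ the other inner variables}\big)\prod_j\zeta(z_j-v),$$
where $v$ runs over the $n+1$ inner variables. If $v$ is not the top of its string, then some $z_j$ equals $v+t$ and the term vanishes. So the sum over the marked string produces exactly $G_{n+1}$. Hence $I_n=I_{n+1}$. ∎

## 6 The periodic case

### 6.1 Proof of Theorem 4

States on the torus are functions on $X^L=\operatorname{Sym}^M(\mathbb R/L\mathbb Z)$. Cutting the circle in the middle of a largest gap identifies any ball of radius $r=L/4M$ in $X^L$ with a ball in $X$. This identification preserves the strata and the form $q$. We call such a ball a *chart*, and we put $\delta=r/10$.

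**Plan of the proof.** We transport the hierarchy from the line to the torus through charts, and then diagonalize it on each eigenspace.

**Step 1: finite propagation.** Choose $c$ so that both $H+c$ and $H^L+c$ are nonnegative, and let $T$ be either of them. Estimate (4.1) gives
$$\|e^{-\omega}e^{-sT}\phi\|\le e^{s\Lambda^2}\|e^{-\omega}\phi\|$$
for bounded $\omega$. Suppose that $\phi_1,\phi_2$ have supports at distance $d$. Taking $\omega=\Lambda\min(d,\operatorname{dist}(\cdot,\operatorname{supp}\phi_1))$ and $\Lambda=d/2s$, we get
$$|\langle\phi_1,e^{-sT}\phi_2\rangle|\le e^{-d^2/4s}\|\phi_1\|\,\|\phi_2\| .$$
For a nonnegative self-adjoint operator on a metric measure space, this estimate implies that $\cos(\tau\sqrt T)$ enlarges supports by at most $|\tau|$ [CS08, Theorem 3.4].

Consequently, if $\operatorname{supp}\phi$ has diameter at most $\delta$ and $|\tau|\le\delta$, the two wave evolutions of $\phi$ stay in one chart. They solve the same wave equation there, so they coincide.

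Fix an eigenvalue $E_0$ of $H^L$, with eigenspace $V$. Choose a real function $h\in C_c^\infty(-\delta,\delta)$ such that
$$\kappa(E)=\int h(\tau)\cos\big(\tau\sqrt{E+c}\big)\,d\tau$$
satisfies $\kappa(E_0)=1$. This function decreases rapidly, so $\kappa(H)$ maps $\mathcal H$ to $\mathcal H^\infty$. For $\phi$ as above, $\kappa(H^L)\phi=\kappa(H)\phi$ in a chart.

Every state on the torus is a finite sum of such $\phi$. By Theorem 3, the image of $\kappa(H^L)$ consists of regular functions. This image contains $V$.

**Step 2: the commuting operators.** Let $Q$ be a symmetric polynomial. For $\phi$ as above, define in a chart
$$A_Q\phi=U^{-1}QU\,\kappa(H)\phi .$$
By Theorem 3, this state is supported within distance $\delta$ of $\operatorname{supp}\phi$. It is the unique regular function with top component $Q(\partial)(\kappa(H^L)\phi)_{\mathbf 1}$. So it does not depend on the chart, and $A_Q$ extends to a bounded operator on the torus.

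Put $Q^*(z)=\overline{Q(-\bar z)}$. Then
$$H^LA_Q=A_{EQ},\qquad A_Q^*=A_{Q^*}.$$
The first identity can be checked in one chart. For the second, take two states with supports of diameter at most $\delta$. If the supports are more than $\delta$ apart, both pairings vanish. Otherwise they lie in a common chart, where the identity holds by Theorem 2.

Taking adjoints in the first identity shows that $A_Q$ commutes with $H^L$. So $A_Q$ preserves $V$, where it acts on top components as $Q(\partial)$. By Lemma 1.3(2), $Q\mapsto A_Q|_V$ is a representation of the commutative algebra of symmetric polynomials, and it is closed under adjoints.

Hence $V$ has an orthonormal basis of joint eigenvectors. Each eigenvalue is evaluation at some $z\in\mathbb C^M$, and $E_0=E(z)$.

**Step 3: the Bethe equations.** Let $f$ be the top component of one of these vectors. The equations $Q(\partial)f=Q(z)f$ imply that $f$ is a nonzero exponential polynomial whose exponents are permutations of $z$. We extend it to $\mathbb R^M$.

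Pairing the terms of $\Psi_{\mathbf 1}$ that differ by the exchange of two adjacent variables, we see that
$$P(\partial_j-\partial_{j+1})\Psi_{\mathbf 1}=0\quad\text{on }y_j=y_{j+1}.$$
By (4.5) and Step 1, the same holds for $f$. The analytic function $P(\partial_j-\partial_{j+1})f$ is an eigenfunction of the Laplacian and vanishes on this hyperplane. It is therefore odd under $y_j\leftrightarrow y_{j+1}$.

Put $f^{(j)}(y)=f(y_2,\dots,y_j,y_1,y_{j+1},\dots,y_M)$, so that $f^{(1)}=f$. The oddness and the periodicity (1.5) give
$$P(\partial_1-\partial_{j+1})f^{(j)}=-P(\partial_{j+1}-\partial_1)f^{(j+1)},\qquad f=e^{L\partial_1}f^{(M)} .$$
Combining these relations, we obtain
$$\Big(e^{L\partial_1}\prod_{j>1}P(\partial_1-\partial_j)-(-1)^{M-1}\prod_{j>1}P(\partial_j-\partial_1)\Big)f=0 .$$
So the symbol of this operator vanishes at every exponent of $f$. By (1.5), the set of exponents is stable under cyclic permutations. This proves all the equations (1.6).

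If $z$ is nonsingular, the coefficients of the exponentials in $f$ are constants. The oddness relations determine them up to a common factor. So $f$ is a multiple of $\Psi_{\mathbf 1}$, and Lemma 1.3(2) identifies the other components.

Conversely, let $z$ be a nonsingular solution of (1.6). Multiplying the equations over a subset $I$ with complement $J$ gives
$$e^{L\sum_{i\in I}z_i}\prod_{i\in I,\,j\in J}\zeta(z_i-z_j)=\prod_{i\in I,\,j\in J}\zeta(z_j-z_i).$$
By the definition of the shuffle product, $\Psi(z)$ satisfies (1.5). It is nonzero, and it is an eigenfunction by Theorem 1 and Lemma 1.3(1). ∎

### 6.2 Proof of Theorem 5

Rescale $y$ by $L$, and rescale each component with $N$ parts by $L^{N/2}$. This is a unitary identification with the states on the circle of length one. The form of $H^L$ becomes
$$L^{-2}q_0+q_1,$$
where $q_0$ is the kinetic form. The form $q_1$ consists of the remaining terms, with couplings $\gamma=-\epsilon^2/12$ and $\beta/\sqrt L=1/2$. It does not depend on $L$.

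The kernel of $q_0$ consists of the constant families that are symmetric in the masses, which is the space $\mathcal F$. By (1.1), the restriction of $q_1$ to $\mathcal F$ is the form of $\overline H_1$.

As $L$ decreases to zero, the closed forms $L^{-2}q_0+q_1$ increase, and their supremum is finite exactly on $\mathcal F$. By the monotone convergence theorem for forms [Sim78], the resolvents decrease strongly to $(\overline H_1+c)^{-1}\oplus0$. A decreasing family of nonnegative compact operators that converges strongly also converges in norm. ∎
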